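# Optimal adaptive phase estimation with two-mode squeezed vacuum and parity measurement

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations indicate that feedback allows parity measurements on two-mode squeezed vacuum to approach the quantum Cramér-Rao bound for an unknown phase, at a cost in trials that grows with the mean photon number $\bar n$ [arXiv:1609.04689]. Here we determine that cost. We prove that with $M$ trials every feedback rule has mean-square error at least $(\pi/2e)^2[\bar n/(\bar n+2)]^{M/2}$, and we construct a rule that attains this exponent for bright states. As a result, $(3+o(1))\,\bar n\ln\bar n$ trials are necessary and sufficient to reach the Cramér-Rao bound. With $N$ photons in identical pulses, the optimal error is asymptotic to $\sqrt{\tfrac32\ln N}\,N^{-3/2}$. Increasing the squeezing during the measurement improves this to $O(N^{-2})$. We also find the exact asymptotic threshold in the presence of loss.

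## I. Introduction

An interferometer that uses $M$ pulses of coherent light, each with mean photon number $\bar n$, estimates a phase with a mean-square error (MSE) of order $1/(M\bar n)$. Squeezed light can do much better. For a two-mode squeezed vacuum (TMSV) in a Mach-Zehnder interferometer (MZI), the quantum Cramér-Rao bound is $1/[M\bar n(\bar n+2)]$, and measuring photon-number parity at one output extracts the full Fisher information [1]. This happens only on a fringe of width about $1/\bar n$, which must first be found. Even on the fringe, the signal does not give the sign of the phase.

Motes *et al.* studied finite measurement records without feedback [2]. Huang *et al.* [3] removed the ambiguity by adapting the feedback rule of Berry and Wiseman [4]. Their simulations, for $\bar n\le 8$, approach the Cramér-Rao bound on the whole interval $(-\pi/2,\pi/2)$, but more slowly for brighter states. They leave open how many trials are needed, and whether a different rule could need fewer.

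Thresholds of this kind are familiar in classical and quantum estimation [5], and have been computed numerically for several optical probes [6]. For homodyne readout of squeezed vacuum, adaptive schemes reach the quantum bound in the limit of many copies [7]. Lu and Yu find that about ten copies suffice near the working point when the branch is known [8]. Rodríguez-García *et al.* bound the cost of coarse localization for a family of two-stage Gaussian schemes [9]. None of these works gives the threshold for parity detection optimized over all feedback rules.

We determine this threshold. Let $R(M)$ be the smallest worst-case MSE achievable with $M$ parity detections. For every $\varepsilon>0$, once $\bar n$ and $M/\bar n$ are large enough,

$$
\max\left\{\frac{1}{M\bar n(\bar n+2)+16},\ \Big(\frac{\pi}{2e}\Big)^2 t^{M/2}\right\}\le R(M)\le\frac{1+\varepsilon}{M\bar n(\bar n+2)}+t^{(1-\varepsilon)M/2},
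\tag{1}
$$

where $t=\bar n/(\bar n+2)$. The exponential term is the price of sometimes missing the fringe. It dominates until $M\simeq3\bar n\ln\bar n$.

Section II describes the model and proves the lower bounds. Section III constructs a scheme that matches them. We allow the squeezing to vary in Sec. IV, treat loss in Sec. V, and conclude in Sec. VI.

## II. Model

A TMSV with total mean photon number $\bar n$ passes through an MZI containing an unknown phase $\varphi$ and a controllable phase $\theta$. A *detection* is a parity measurement at one output on one copy of the state. Its result, $y=+1$ for even or $y=-1$ for odd, has probability $\frac12[1+y\,\Pi(\theta-\varphi)]$, where

$$
\Pi(\delta)=\frac{v}{\sqrt{1+z}},\qquad z=\frac{\sin^2\delta}{w^2}.
\tag{2}
$$

Without loss, $v=1$ and $w^{-2}=\bar n(\bar n+2)$ [1]. Loss changes only the visibility $v\in(0,1]$ and the width $w$ (Sec. V), so we keep both general.

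The phase is identifiable modulo $\pi$. We write $\|x\|$ for the distance from $x$ to the nearest multiple of $\pi$.

A *protocol* makes a fixed number $M$ of detections and outputs an estimate $\hat\varphi$. Each control phase may depend on the earlier results and on a random seed. We define

$$
R(M)=\inf_{\text{protocols}}\ \sup_\varphi\ \mathbb E_\varphi\|\hat\varphi-\varphi\|^2 .
$$

No unbiasedness is assumed. A uniformly random offset makes any protocol covariant, so $R(M)$ is also the smallest phase-averaged MSE.

Two quantities govern $R(M)$. The first is the largest Fisher information of a detection,

$$
F=\sup_\delta\frac{\Pi'(\delta)^2}{1-\Pi(\delta)^2}=\frac{v^2}{w^2}\sup_z g(z),\qquad
g(z)=\frac{z(1-w^2z)}{(1+z)^2(z+1-v^2)} .
\tag{3}
$$

The second measures how quickly a fringe can be ruled out. Let $\psi(a)=-\frac12\ln(1-a^2)$, which is the relative entropy of a fair coin with respect to a coin of mean $a$. Its average over the signal is

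$$
D=\frac1\pi\int_0^\pi\psi(\Pi(\delta))\,d\delta=\operatorname{arsinh}w-\operatorname{arsinh}\!\big(w\sqrt{1-v^2}\big).
\tag{4}
$$

Here we used $\pi^{-1}\int_0^\pi\ln(u^2+\sin^2\delta)\,d\delta=2\operatorname{arsinh}u-2\ln2$ for $u\ge0$. Without loss,

$$
F=\bar n(\bar n+2),\qquad D=\tfrac12\ln(1+2/\bar n).
$$

For $w\le1$ we have $g\le1$ and $g(1/2)\ge2/27$, and the slope of $\operatorname{arsinh}$ on $[0,1]$ lies between $1/\sqrt2$ and $1$. Hence

$$
\frac{2v^2}{27w^2}\le F\le\frac{v^2}{w^2},\qquad
\frac{v^2w}{2\sqrt2}\le D\le w\big(1-\sqrt{1-v^2}\big)\le v^2w .
\tag{5}
$$

**Theorem 1.** For all $v$, $w$ and $M$,

$$
R(M)\ge\max\left\{\frac1{MF+16},\ \Big(\frac{\pi}{2e}\Big)^2e^{-MD}\right\}.
\tag{6}
$$

*Proof.* Both bounds concern an average over $\varphi$, so we may condition on the seed and treat the protocol as deterministic.

For the first bound, use the prior density $(4/\pi)\cos^2 2\varphi$ on $[-\pi/4,\pi/4]$, whose Fisher information is $16$. Replacing $\hat\varphi$ by $\frac12\arcsin(\sin2\hat\varphi)$ gives a real estimate whose ordinary error is at most $\|\hat\varphi-\varphi\|$. The score of the record is a sum of $M$ martingale differences, each of variance at most $F$, so the record has Fisher information at most $MF$. The van Trees inequality [10] bounds the average MSE below by the reciprocal of the sum of the prior information and the mean information of the data. This gives $1/(MF+16)$.

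For the second bound, write the probability of a record $\vec y$ as $2^{-M}L$, with

$$
L=\prod_{k=1}^M[1+y_k\Pi(\theta_k-\varphi)].
$$

Let $\langle\cdot\rangle$ denote the average over *independent* uniform $\vec y\in\{\pm1\}^M$ and $\varphi\in[0,\pi)$. By Jensen's inequality, the phase-averaged MSE satisfies

$$
\big\langle L\,\|\hat\varphi-\varphi\|^2\big\rangle\ge\exp\Big(\langle\ln L\rangle+\big\langle\ln\|\hat\varphi-\varphi\|^2\big\rangle\Big).
$$

For fixed $\vec y$, the phases $\theta_k$ and $\hat\varphi$ are constants, and they drop out of each average over $\varphi$. Averaging over $y_k$ then gives $\langle\ln L\rangle=-MD$. The other term equals $(4/\pi)\int_0^{\pi/2}\ln x\,dx=2\ln(\pi/2e)$. ∎

The second bound is a change-of-measure argument of the kind used in the Chernoff-Stein lemma [11]. It holds at finite sizes and covers the rule of Ref. [3]. For example, at $\bar n=100$ and $M=1400$, every protocol has an MSE more than four times the Cramér-Rao bound.

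## III. The measurement scheme

Both terms in Eq. (6) can be matched by one protocol. Write $K=MD$.

**Theorem 2.** For every $\varepsilon\in(0,1)$ there are positive constants $K_0$, $c$ and $w_0$, depending only on $\varepsilon$, such that for $w\le1$ and $K\ge K_0$,

$$
R(M)\le\frac{1+\varepsilon}{MF}+e^{-cK}.
\tag{7}
$$

If also $w\le w_0$, then $c$ may be replaced by $1-\varepsilon$.

The first statement proves that the Cramér-Rao bound is attained, uniformly in $\varphi$, as $M\to\infty$ for each $\bar n\ge\sqrt2-1$ without loss. The second gives the upper bound in Eq. (1).

The difficulty is that the two terms compete for the same detections. The optimal exponent requires almost all of them for the search, while the Cramér-Rao bound requires almost all of them on the fringe. We therefore make a short search, check its result, and make a long search only if the check fails. Checking and retrying is a standard device in feedback coding and noisy search [12]. Following a rough estimate with a locally optimal measurement is also standard [13]. The main task is to make the long search reach the exponent $D$.

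Below, $w\le1$ and $\varepsilon\le1/20$. A "constant" may depend on $\varepsilon$, but not on $v$, $w$, $M$ or $\varphi$. The factors implicit in $O(\varepsilon)$ are absolute.

### Refinement

Set $\sigma=\varepsilon^3/9$, and call a phase $\chi$ *good* if $\Pi(\chi-\varphi)\ge(1-\sigma)v$. A good phase has $z\le3\sigma$. Since $|\sin x|\ge2\|x\|/\pi$, it satisfies

$$
\|\chi-\varphi\|\le\tfrac\pi2w\sqrt{3\sigma}\le\varepsilon^{3/2}w.
\tag{8}
$$

**Lemma 1.** Given a phase $\chi$ and $m\ge1$ further detections, there is an estimate that always lies within $w$ of $\chi$, and whose MSE is at most $[1+O(\varepsilon)]/(mF)$ if $\chi$ is good.

*Proof.* For $z\ge1/2$ we have $(\ln g)'\le(1/z-2)/(1+z)\le0$. For $z\le\varepsilon$,

$$
g(z)\le\frac{\varepsilon}{\varepsilon+1-v^2}\le\frac{g(\varepsilon)}{1-3\varepsilon}.
$$

Thus some $z_0\in[\varepsilon,1/2]$ has $g(z_0)\ge(1-3\varepsilon)\sup g$. Define $\delta_0\in(0,\pi/4]$ by $\sin\delta_0=w\sqrt{z_0}$, so that $\delta_0\ge w\sqrt\varepsilon$.

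Make all $m$ detections at $\theta=\chi+\delta_0$. If $\chi$ is good, Eq. (8) shows that $\delta=\theta-\varphi$ lies, modulo $\pi$, in

$$
I=[(1-\varepsilon)\delta_0,\ (1+\varepsilon)\delta_0].
$$

The signal is strictly decreasing on $I$, so there is no sign ambiguity. Clip the sample mean of the results to $\Pi(I)$, invert $\Pi$ to obtain $\hat\delta\in I$, and output $\theta-\hat\delta$. This estimate is within $\varepsilon\delta_0\le w$ of $\chi$.

For good $\chi$, the mean value theorem bounds the MSE by $[1-\Pi(\delta)^2]/(m\min_I\Pi'^2)$. On $I$, both $\sin\delta$ and $\cos\delta$ differ from their values at $\delta_0$ by factors $1+O(\varepsilon)$. The same is then true of $z$, $1+z$ and $z+1-v^2$, and hence of $\Pi'^2$ and $1-\Pi^2$. The claim follows from Eq. (3) and the choice of $z_0$. ∎

### Selection

Let $h\le\sqrt\sigma$ be a constant, to be fixed in the proof of Lemma 3. Take a grid of $G=\lceil\pi/(hw)\rceil$ equally spaced phases, with spacing $\Delta=\pi/G\in[hw/2,hw]$. Let $\chi_*$ be a grid point nearest to $\varphi$. By Eq. (5),

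$$
G\le\frac{G}{v^2}\le\frac{2\pi}{hv^2w}\le\frac{2\pi M}{hK}.
\tag{9}
$$

We use the median elimination theorem of Even-Dar, Mannor and Mansour [14]. Given $\ell$ coins with results $\pm1$, a tolerance $\tau\in(0,1]$ and $\zeta\in(0,1/2]$, their algorithm makes at most $C_0\ell\tau^{-2}\ln(1/\zeta)$ tosses, where $C_0$ is absolute. With probability at least $1-\zeta$, it returns a coin whose mean is within $\tau$ of the largest mean.

**Lemma 2.** Let $A=16C_0/\sigma^2$. Given a list of $\ell$ phases, one of them can be selected with at most $A\ell v^{-2}\ln(1/\zeta)$ detections, as follows. If the list contains a phase within $hw/2$ of $\varphi$, then with probability at least $1-\zeta$ the selected phase $\chi$ has $\Pi(\chi-\varphi)\ge(1-\sigma/2)v$. In particular, $\chi$ is then good.

*Proof.* A phase within $hw/2$ of $\varphi$ has $z\le\sigma/4$, so its signal is at least $(1-\sigma/8)v$. Apply median elimination with $\tau=\sigma v/4$. ∎

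For later use, set $f=\varepsilon h/(4\pi A)$.

### The sweep

Selection alone does not give the optimal exponent. To obtain it, we let each detection count as evidence about all nearby grid points.

Make $q=\lfloor(1-4\varepsilon)M/G\rfloor$ detections at every grid point. For a constant integer $J$, define

$$
p(x)=(1+x^2)^{-1/2},\qquad a_j=v\,p\big((|j|+1)h\big),\qquad
\Psi=\sum_{|j|\le J}\psi(a_j),\qquad \mu=q\Psi .
$$

Give each grid point $\chi$ the score

$$
U_\chi=\sum_{|j|\le J}\ \sum_{y\text{ observed at }\chi+j\Delta}\ln(1+a_jy).
\tag{10}
$$

We say that $\chi$ *survives* if $U_\chi>-(1-2\varepsilon)\mu$.

**Lemma 3.** The constants $h$ and $J$ can be chosen so that the following holds when $w$ is below a constant and $K$ is above a constant. With probability at least $1-2e^{-(1-9\varepsilon)K}$, the point $\chi_*$ survives and at most $2fG$ points survive.

*Proof.* We first bound $\mu$. The function $\psi(vp(x))$ decreases with $|x|$, so

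$$
h\Psi\ge2\int_{2h}^{(J+2)h}\psi(vp(x))\,dx,
$$

while

$$
\int_{-\infty}^\infty\psi(vp(x))\,dx=\pi\big(1-\sqrt{1-v^2}\big)\ge\frac{\pi v^2}2 .
$$

Convexity gives $\psi(vp)\le v^2\psi(p)$, and $\psi(p(x))$ is integrable. We can therefore fix $h$ small and $Jh$ large, independently of $v$, so that $h\Psi\ge(1-\varepsilon)\pi(1-\sqrt{1-v^2})$.

Equation (5) now gives $\Psi\ge(1-\varepsilon)(G-1)D$. Take $w$ small enough that $G\ge\max\{1/\varepsilon,\,2J+1\}$. Take $K$ large enough that Eq. (9) gives $G\le\varepsilon M$. Then $qG\ge(1-5\varepsilon)M$, and

$$
\mu\ge(1-2\varepsilon)qGD\ge(1-7\varepsilon)K .
\tag{11}
$$

Next consider $\chi_*$. Since $\|\chi_*+j\Delta-\varphi\|\le(|j|+1)hw$, the signal $\Pi$ at $\chi_*+j\Delta$ is at least $a_j$. For each result observed there,

$$
\mathbb E\,\frac1{1+a_jy}=\frac{1-a_j\Pi}{1-a_j^2}\le1 .
$$

The results are independent, so $\mathbb E\,e^{-U_{\chi_*}}\le1$. By Markov's inequality, $\chi_*$ fails to survive with probability at most $e^{-(1-2\varepsilon)\mu}$.

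It remains to count the other survivors. Put

$$
B=\operatorname{artanh}p(h),\qquad \beta=\frac{\varepsilon}{4(2J+1)B}.
$$

Call $\chi$ *far* if the signal is at most $\beta v$ at all the points $\chi+j\Delta$ with $|j|\le J$. Because $\Pi(\delta)\le\pi vw/(2\|\delta\|)$, at most $2\pi/(\beta h)+4J+1$ grid points are not far. This number is a constant, so it is less than $fG$ when $w$ is small.

A term in Eq. (10) has mean $-\psi(a_j)+\Pi\operatorname{artanh}a_j$, and its two possible values differ by $2\operatorname{artanh}a_j$. By convexity, $\operatorname{artanh}a_j\le Bv$. Also, $\Psi\ge a_0^2/2\ge v^2/4$. For a far point, therefore,

$$
\mathbb E\,U_\chi\le-\mu+q(2J+1)\beta Bv^2\le-(1-\varepsilon)\mu .
$$

Hoeffding's inequality [15] bounds its survival probability by

$$
\exp\left[-\frac{\varepsilon^2\mu^2}{2q(2J+1)B^2v^2}\right]\le e^{-b\mu},\qquad b=\frac{\varepsilon^2}{8(2J+1)B^2}.
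$$

The window of grid points used by one score overlaps at most $4J$ other windows. If more than $fG$ far points survive, we can therefore choose at least $fG/(4J+1)$ of them with pairwise disjoint windows. Scores with disjoint windows are independent. A union bound over the at most $2^G$ subsets of the grid bounds the probability of this event by

$$
2^G\exp\left[-\frac{b\mu fG}{4J+1}\right].
$$

This is at most $e^{-\mu}$ once $b\mu f\ge2(4J+1)\ln2$ and $bfG\ge2(4J+1)$. These conditions hold for large $K$ and small $w$. Adding the two failure probabilities and using Eq. (11) proves the lemma. ∎

### The protocol and its accuracy

The complete protocol has four steps.

1. Select a phase $\chi$ from the whole grid by Lemma 2, with $\zeta=\varepsilon^2$.
2. Make $\lceil32K/(\sigma^2v^2)\rceil$ detections at $\chi$. If their mean is at least $(1-3\sigma/4)v$, accept $\chi$ and go to step 4.
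3. Otherwise, perform the sweep. If between $1$ and $2fG$ points survive, select a new $\chi$ from them by Lemma 2, with $\zeta=e^{-K}$. If not, leave $\chi$ unchanged.
4. Use all the remaining detections to refine $\chi$ by Lemma 1.

*Proof of Theorem 2.* We first check the budget.

- By Eq. (9), step 1 uses at most $2\pi A\ln(\varepsilon^{-2})M/(hK)$ detections. This is at most $\varepsilon M$ for large $K$.
- Since $K\le Mv^2w$, step 2 uses at most $33wM/\sigma^2$. This is at most $\varepsilon M$ for small $w$.
- The sweep uses at most $(1-4\varepsilon)M$, and the selection after it uses at most $2AfGK/v^2\le\varepsilon M$.

Step 4 thus has at least $(1-2\varepsilon)M$ detections after an acceptance, and at least $\varepsilon M$ after a rejection.

By Hoeffding's inequality, step 2 accepts a phase that is not good with probability at most $e^{-K}$. It rejects a phase with signal at least $(1-\sigma/2)v$ with probability at most $e^{-K}$. Step 3 is therefore reached with probability at most $\varepsilon^2+e^{-K}\le2\varepsilon^2$.

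By Lemmas 2 and 3, the total probability that step 4 starts from a phase that is not good is at most $4e^{-(1-9\varepsilon)K}$. In that event the squared error is at most $\pi^2/4$. For every $\varphi$, Lemma 1 now gives

$$
\mathbb E_\varphi\|\hat\varphi-\varphi\|^2\le\frac{1+O(\varepsilon)}{(1-2\varepsilon)MF}+2\varepsilon^2\,\frac{1+O(\varepsilon)}{\varepsilon MF}+\pi^2e^{-(1-9\varepsilon)K}.
$$

For large $K$ this is at most $[1+O(\varepsilon)]/(MF)+e^{-(1-10\varepsilon)K}$. Rescaling $\varepsilon$ proves the statement for $w\le w_0$.

For general $w\le1$, use only steps 1 and 4, with $\zeta=e^{-2fK}$. By Eq. (9), step 1 uses at most $\varepsilon M$ detections. The MSE is at most $[1+O(\varepsilon)]/(MF)+(\pi^2/4)e^{-2fK}$, which gives Eq. (7) with $c=f$ for large $K$. ∎

### The number of trials

For fixed $\alpha>0$, let $M_*$ be the smallest integer such that $R(M)\le(1+\alpha)/(MF)$ for all $M\ge M_*$.

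**Corollary 1.** As $w\to0$, uniformly in $v$,

$$
M_*=(3+o(1))\,\frac{\ln(1/w)}{D}.
\tag{12}
$$

Without loss, $M_*=(3+o(1))\,\bar n\ln\bar n$.

*Proof.* By Eq. (5), $MF$ lies between $(2/27)Kw^{-3}$ and $2\sqrt2\,Kw^{-3}$.

At $M=\lfloor3\ln(1/w)/D\rfloor$ we have $e^{-K}\ge w^3$. Theorem 1 then gives $MF\,R(M)\ge(\pi/2e)^2(2/27)K$, which diverges as $w\to0$.

Conversely, fix $\gamma>0$ and choose $\varepsilon<\alpha$ with $(1-\varepsilon)(3+\gamma)>3$. Then $MFe^{-(1-\varepsilon)K}\to0$ uniformly over $K\ge(3+\gamma)\ln(1/w)$, and Theorem 2 applies. ∎

The leading term does not depend on the tolerance $\alpha$, so the threshold is sharp. Theorems 1 and 2 also describe the approach to it. Without loss, for fixed $\kappa>0$ and $M\sim\kappa\bar n\ln\bar n$,

$$
R(M)=\bar n^{-\min(\kappa,3)+o(1)}.
$$

It is known that the apparent sub-Heisenberg sensitivity of the TMSV does not beat the Heisenberg limit when all photons are counted [16]. We can now give the actual performance of the scheme under that accounting.

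**Corollary 2.** Without loss, the infimum of $R(M)$ over all $\bar n$ and $M$ with $M\bar n\le N$ is

$$
(1+o(1))\sqrt{\tfrac32\ln N}\;N^{-3/2}\qquad(N\to\infty).
\tag{13}
$$

*Proof.* Put $n_N=\sqrt{2N/(3\ln N)}$, so that the claimed value is asymptotic to $1/(Nn_N)$. Fix $\gamma\in(0,1)$.

For $\bar n=(1-\gamma)n_N$ and $M=\lfloor N/\bar n\rfloor$, the ratio $M/(\bar n\ln\bar n)$ tends to $3/(1-\gamma)^2>3$. Corollary 1 gives $R\le(1+o(1))/[(1-\gamma)Nn_N]$.

For the converse, if $\bar n\le(1+\gamma)n_N$, then $MF\le N(\bar n+2)$. Theorem 1 gives $R\ge(1-o(1))/[(1+\gamma)Nn_N]$. If instead $\bar n>(1+\gamma)n_N$, then

$$
MD\le\frac N{\bar n^2}\le\frac{3\ln N}{2(1+\gamma)^2}.
$$

The exponential bound in Theorem 1 then exceeds $1/(Nn_N)$ for large $N$. Letting $\gamma\to0$ completes the proof. ∎

## IV. Measurement scheme with variable squeezing

The threshold arises because every pulse has the same narrow fringe. It disappears if the squeezing can be turned down during the search.

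We use a cascade of increasingly squeezed probes, as has been done for spin states [17]. Repeating the coarser stages more often follows Ref. [18].

**Theorem 3.** For every $\varepsilon>0$ there is an $M_0$ such that the following holds without loss for all $\bar n\ge1$ and $M\ge M_0$. A parity protocol using TMSV pulses of mean photon number at most $\bar n$, with total mean photon number at most $M\bar n$, achieves for every phase

$$
\mathbb E_\varphi\|\hat\varphi-\varphi\|^2\le\frac{1+\varepsilon}{M\bar n(\bar n+2)}.
$$

*Proof.* Let $w^{-2}=\bar n(\bar n+2)$ and $w_j=2^jw$ for $0\le j\le j_1$, where $1/2<w_{j_1}\le1$. A TMSV of width $w_j$ has mean photon number

$$
\sqrt{1+w_j^{-2}}-1\le\frac1{w_j}\le\sqrt3\,2^{-j}\bar n .
$$

For $j=j_1,\dots,0$, select a phase $\chi_j$ by Lemma 2, using pulses of width $w_j$ and $\zeta_j=8^{-j}M^{-2}$. At stage $j_1$, the list is the whole grid for that width. At later stages it is

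$$
\{\chi_{j+1}+khw_j:\ k\in\mathbb Z,\ |k|\le2/h\}.
$$

Each list has at most $4\pi/h$ entries. Finally, refine $\chi_0$ by Lemma 1 with $\lfloor(1-\varepsilon)M\rfloor$ pulses of width $w$.

Stage $j$ uses at most $(4\pi A/h)(j\ln8+2\ln M)$ detections. All the stages together therefore use at most a constant times $\bar n\ln M$ photons on average. This is less than $\varepsilon M\bar n$ for $M\ge M_0$.

If $\chi_{j+1}$ is good for width $w_{j+1}$, Eq. (8) shows that the next list contains a phase within $hw_j/2$ of $\varphi$. Hence the probability that stage $j$ is the first to return a phase that is not good is at most $\zeta_j$. For $j<j_1$, the final error in that event is at most

$$
w_{j+1}+2\sum_{i\le j}w_i+w\le7w_j .
$$

For $j=j_1$, it is at most $\pi/2\le7w_j$. These events contribute at most $49\sum_j\zeta_jw_j^2\le98w^2/M^2$ to the MSE. Lemma 1 bounds the remaining contribution by $[1+O(\varepsilon)]w^2/M$. Taking $M_0\ge1/\varepsilon$ and rescaling $\varepsilon$ proves the result. ∎

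Under these photon constraints the Fisher information of any record is at most $M\bar n(\bar n+2)$. The van Trees argument of Theorem 1 therefore shows that the result is optimal, up to a factor tending to one as $\varepsilon\to0$.

For fixed $\varepsilon$ and $M$, the search now takes $O(\ln^2\bar n)$ detections, compared with order $\bar n\ln\bar n$ for identical pulses. Taking $M=M_0$ and $\bar n=N/M_0$ gives an MSE of at most $(1+\varepsilon)M_0/N^2$. This is Heisenberg scaling in the total mean photon number, with no prior knowledge of the phase modulo $\pi$.

## V. Measurement scheme with losses

We return to identical pulses, and let $\eta$ be the overall efficiency, equal in the two arms. The lossy parity signal has been studied before [3,19], and we recall its form.

With the vacuum variance set to one, the detected mode is a zero-mean Gaussian state with principal variances

$$
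1+\eta\bar n\pm\eta\sqrt{\bar n(\bar n+2)}\,\cos\delta .
$$

Its mean parity is the inverse square root of their product. This gives Eq. (2), with

$$
v^{-2}=1+2\eta(1-\eta)\bar n,\qquad
w^2=\frac{1+2\eta(1-\eta)\bar n}{\eta^2\bar n(\bar n+2)} .
\tag{14}
$$

Theorems 1 and 2 and Corollary 1 are uniform in $v$, so they apply unchanged. The benchmark $1/(MF)$ is now the Cramér-Rao bound of this parity measurement, which need not equal the quantum bound. Two limits show the effect of loss.

First, let $\bar n\to\infty$ with a fixed mean number $\lambda=(1-\eta)\bar n$ of photons lost per pulse. Then $\bar nD\to\sqrt{1+2\lambda}-\sqrt{2\lambda}$, and Eq. (12) gives

$$
M_*\sim3\big(\sqrt{1+2\lambda}+\sqrt{2\lambda}\big)\,\bar n\ln\bar n .
\tag{15}
$$

Losing half a photon per pulse already multiplies the required number of trials by $1+\sqrt2$.

Second, let $\bar n\to\infty$ at fixed $\eta<1$. Then $w^2\sim2(1-\eta)/(\eta\bar n)$ and $D\sim v^2w/2$, while $\sup g\to\max_z z/(1+z)^3=4/27$. Hence

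$$
M_*\sim3\sqrt{2\eta^3(1-\eta)}\;\bar n^{3/2}\ln\bar n,\qquad
F\to\frac1{27(1-\eta)^2}.
\tag{16}
$$

At fixed efficiency, brighter pulses need ever more trials to reach a Cramér-Rao bound whose value per trial has stopped improving.

## VI. Conclusion

Earlier work showed numerically that adaptive parity measurement on a TMSV can approach the Cramér-Rao bound. We have proved that the bound is attainable, and have found the optimal number of trials to leading order, over all feedback rules and with or without loss.

Without loss this number is $3\bar n\ln\bar n$. Identical pulses are consequently limited to an MSE of $\sqrt{\frac32\ln N}\,N^{-3/2}$ to leading order. Varying the squeezing, with the same interferometer and detector, restores $N^{-2}$ scaling.

The lower bounds hold for all finite $\bar n$ and $M$, for parity readout with a fixed record length. The sharp upper bounds are asymptotic, and their constants have not been optimized. We therefore do not claim that our protocol outperforms the Bayesian rule of Ref. [3] at the small photon numbers simulated there. Whether that rule also attains the optimal threshold remains open.
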